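\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddb}{i\partial_J\bar\partial_J}
\newcommand{\Psh}{\operatorname{Psh}}

\begin{document}
\begin{center}
{\LARGE\bf Plurisubharmonicity and positive $(1,1)$-currents on an\\[2mm]
almost complex manifold: a proof by translation of discs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Résumé.} Sur une variété presque complexe $(X,J)$, la
plurisousharmonicité peut se lire sur les courbes $J$-holomorphes ou sur le
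signe du courant $\ddb u$. Pali a montré que la première propriété entraîne la
seconde et a obtenu la réciproque pour les fonctions continues hors de leurs
pôles. Harvey et Lawson ont établi cette réciproque pour toute distribution.
Nous donnons une preuve courte de ces trois résultats. Le théorème d'inversion
locale permet de translater tout petit disque $J$-holomorphe, et il suffit
ensuite de prendre des moyennes sur les translatés.

\medskip
\noindent{\bf Abstract.} On an almost complex manifold $(X,J)$,
plurisubharmonicity can be tested either along $J$-holomorphic curves or by the
sign of the current $\ddb u$. An equivalence of this kind is stated in Haggui's
note \cite{Hag}. Pali \cite{Pal} proved that a function which is subharmonic
along curves, and is not identically $-\infty$ on any component, is locally
integrable and has a positive current. He obtained the converse for functions
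continuous away from their poles, and conjectured it for all distributions.
Harvey and Lawson \cite{HL} proved the conjecture by means of viscosity theory
and the potential theory of linear elliptic operators. We give a short proof of
all three results. One application of the inverse function theorem allows every
small $J$-holomorphic disc, singular or not, to be translated in all $2n$ real
directions. Averages of a distribution over these translates replace
convolution, and the usual proof in $\C^n$ can then be carried out. We need no
foliations, Sobolev estimates, viscosity solutions or Green functions for
variable coefficients.

\tableofcontents

\section{Preliminaries}

Throughout, $(X,J)$ is a $C^\infty$ almost complex manifold of real dimension
$2n$. Distributions and vector fields are real. We write $\D$ for the unit disc,
with coordinate $z=t+is$, and $B(x,r)$ for an open ball of $\C^n=\R^{2n}$. We put
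$B_r=B(0,r)$ and $B=B_1$. The mean value of $f$ on $B(x,r)$ is denoted by
$\mu(f,x,r)$, and $\cD(U)$ is the space of test functions on $U$.

A function of $z$ with values in $[-\infty,+\infty)$ is subharmonic if it is upper
semicontinuous and satisfies the mean value inequality on circles. We use three
standard facts \cite[Chapter I]{Dem}. Subharmonicity is a local property. The
circular means of a subharmonic function are nondecreasing in the radius. A
continuous function is subharmonic exactly when its Laplacian is a positive
distribution.

\begin{defi}
A \emph{$J$-holomorphic curve} is a $C^1$ map $\gamma$ from a disc of $\C$ to $X$
such that $\partial_s\gamma=J(\gamma)\,\partial_t\gamma$. The set $\Psh(X,J)$
consists of the upper semicontinuous functions $f:X\to[-\infty,+\infty)$ for which
$f\circ\gamma$ is subharmonic for every such $\gamma$.
\end{defi}

We quote two classical results on the Cauchy--Riemann equation. See
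\cite[Chapter I]{Vek} for the first, and \cite{Sik} or \cite[\S1.d]{IR} for the
second.

\begin{theo}\label{classical}
{\rm a)} The Cauchy--Green operator is a bounded right inverse of
$\partial_{\bar z}$ from $C^{0,1/2}(\overline\D)$ to $C^{1,1/2}(\overline\D)$.

{\rm b)} Every $J$-holomorphic curve is of class $C^\infty$.
\end{theo}

For a distribution $u$, let $\bar\partial_Ju$ be the $(0,1)$-part of $du$, and let
$\partial_J\bar\partial_Ju$ be the $(1,1)$-part of $d\bar\partial_Ju$. For a smooth
vector field $\xi$ put $Hu(\xi):=\ddb u\,(\xi,J\xi)$. In real coordinates,
\[
Hu(\xi)=\sum_{j,k=1}^{2n}\xi^j\xi^k\,H_{jk}u ,
\]
where the $H_{jk}=H_{kj}$ are linear differential operators with smooth
coefficients.

\begin{defi}
The current $\ddb u$ is \emph{positive} if $Hu(\xi)$ is a positive distribution
for every smooth vector field $\xi$.
\end{defi}

This is the definition of \cite[\S3.1]{Pal}, and it is local. As usual, it is
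enough to test it on the constant fields of each chart. Indeed, if $Hu(v)\ge0$
for all $v\in\R^{2n}$ and $\chi_\varepsilon\ge0$ is a mollifier, then the matrix
$\big((H_{jk}u)*\chi_\varepsilon\big)$ is positive semidefinite at each point.
Therefore $Hu(\xi)=\lim\sum\xi^j\xi^k\,\big((H_{jk}u)*\chi_\varepsilon\big)\geq0$.

The smooth case rests on a well-known identity (cf.\ \cite[Lemma 1.2]{IR}).

\begin{lem}\label{smooth}
If $u$ is smooth and $\gamma$ is a $J$-holomorphic curve, then
$\Delta(u\circ\gamma)=2\,Hu(\partial_t\gamma)$.
\end{lem}

\begin{proof}
Since $d\gamma$ is complex linear, $\gamma^*$ preserves bidegrees. It therefore
kills forms of type $(2,0)$ and $(0,2)$, and
$\gamma^*\ddb u=i\,d\bar\partial(u\circ\gamma)=\frac12\Delta(u\circ\gamma)\,dt\wedge ds$.
Evaluate this on $(\partial_t,\partial_s)$.
\end{proof}

A current does not see the values of a function on a null set. The next notion
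fixes these values.

\begin{defi}
An upper semicontinuous function $f$ is \emph{precise} if every point $x$ with
$f(x)>-\infty$ is a Lebesgue point, that is, $\mu(|f-f(x)|,x,r)\to0$ as $r\to0$.
\end{defi}

The condition does not depend on the chart. If $f$ is precise, then
$\mu(f,x,r)\to f(x)$ at every point; where $f(x)=-\infty$ this follows from
semicontinuity. Hence \emph{two precise functions that agree almost everywhere
are equal}.

\section{Translations of $J$-holomorphic discs}

\subsection{Construction of the translates}

Let $E$ be the real Banach space $C^{1,1/2}(\overline\D,\C^n)$ with the norm
\[
\|k\|=|k(0)|+\sup|dk|+[dk]_{1/2},
\]
where $|dk|$ is the operator norm and $[\,\cdot\,]_{1/2}$ is the Hölder seminorm.
Then $|k(z)|\le\|k\|$ and $|k(z)-k(0)|\le|z|\,\|k\|$. We identify $x\in\C^n$ with a
constant disc and write $\zeta v$ for the disc $z\mapsto zv$. Thus $\|x\|=|x|$ and
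$\|\zeta v\|=|v|$.

The following lemma is the familiar correspondence between small holomorphic and
$J$-holomorphic discs. It goes back to Nijenhuis and Woolf \cite{NW}, and versions
of it appear in \cite{Sik}, \cite{IR}, \cite{CGS} and \cite[\S2]{Pal}. We prove it
in the form we need.

\begin{lem}\label{chart}
Every point of $X$ is the centre of a chart containing $\overline{B_3}$ for which
there is an open $C^\infty$ map $G:\{k\in E:\|k\|<2\}\to E$ with these properties:

{\rm a)} $G$ fixes the constant discs and $\|dG-I\|\le\frac12$; in particular
$G(k)$ takes its values in $B_3$;

{\rm b)} $G(k)$ and $k$ have the same value and the same $t$-derivative at $0$;

{\rm c)} $G(k)$ is $J$-holomorphic on $\D$ if and only if $k$ is holomorphic on $\D$.
\end{lem}

\begin{proof}
Take centred coordinates with $J(0)=i$. By Theorem \ref{classical}~a), the operator
$L=\partial_s-i\partial_t=-2i\partial_{\bar z}$ has a bounded right inverse
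$P:C^{0,1/2}\to E$. After subtracting from $Pw$ the holomorphic function
$Pw(0)+z\,\partial_tPw(0)$, we may assume that $Pw(0)=\partial_tPw(0)=0$. For
$\gamma$ near $0$ in $E$, put
\[
F(\gamma)=\gamma-P\big[(J(\gamma)-i)\,\partial_t\gamma\big],
\qquad\text{so that}\qquad
LF(\gamma)=\partial_s\gamma-J(\gamma)\,\partial_t\gamma .
\]
The map $F$ is smooth, because $\gamma\mapsto J\circ\gamma$ is smooth from $C^1$ to
$C^1$. It fixes constants and preserves $\gamma(0)$ and $\partial_t\gamma(0)$.
Moreover $F(\gamma)=\gamma+O(\|\gamma\|^2)$, so $dF(0)=I$. For small $\delta$, the
local inverse $G$ of $F$ is thus an open map on $\{\|k\|<2\delta\}$ that fixes
constants and satisfies $\|dG-I\|\le\frac12$, b) and c). Now dilate the
coordinates by $1/\delta$, which replaces $G$ by $\delta^{-1}G(\delta\,\cdot)$.
\end{proof}

From now on, ``chart'' means a chart of this kind. Let $\cH$ be the set of
holomorphic $h\in E$ with $h(0)=0$ and $\|h\|<1$. For $x,v\in B$ and $h\in\cH$,
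define the $J$-holomorphic curves
\[
\gamma_{x,h}:=G(x+h),\qquad \ell_{x,v}:=G(x+\zeta v).
\]
When $J\equiv i$ they are $x+h(z)$ and $x+zv$. We therefore call the
$\gamma_{x,h}$ the \emph{translates} of $\gamma_{0,h}$, and the $\ell_{x,v}$
\emph{lines}. Since $G$ is smooth, $\gamma_{x,h}(z)$, $\partial_t\gamma_{x,h}(z)$,
$\ell_{x,v}(z)$ and all their derivatives in $x$ and $v$ are jointly continuous in
$(x,v,z)$. We have
\begin{gather}
\gamma_{x,h}(0)=x,\qquad \partial_t\ell_{x,v}(0)=v,\qquad \ell_{x,0}\equiv x,
\label{jet}\\
|d_x\gamma_{x,h}(z)-I|\le\tfrac12,\qquad
|d_v\ell_{x,v}(z)-zI|\le\tfrac12|z| .\label{near}
\end{gather}
Indeed, for $w\in\C^n$ the discs $(dG-I)w$ and $(dG-I)(\zeta w)$ have norm at most
$|w|/2$, and they vanish at $0$ by b).

We shall use two elementary remarks.

\medskip\noindent{\bf Remark 1.}
Let $T:B\to\C^n$ be smooth with $|dT-I|\le\frac12$. By the contraction principle,
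$T$ is a diffeomorphism onto an open set, and
\[
B(T(0),\rho/2)\subset T(B_\rho)\subset B(T(0),2\rho)\qquad(0<\rho\le1).
\]
Its Jacobian lies between $2^{-2n}$ and $2^{2n}$. Hence, for Borel functions
$w\ge0$,
\begin{equation}\label{compare}
4^{-2n}\mu(w,T(0),\rho/2)\le\mu(w\circ T,0,\rho)\le4^{2n}\mu(w,T(0),2\rho).
\end{equation}
By \eqref{near}, this applies to $x\mapsto\gamma_{x,h}(z)$ and, for $z\ne0$, to
$v\mapsto(\ell_{x,v}(z)-x)/z$.

\medskip\noindent{\bf Remark 2.}
Let $T_p:B\to B_3$ be diffeomorphisms onto open sets, and let $\varphi_p\in\cD(B)$
have supports in a fixed compact set. Suppose that both depend continuously, with
all their derivatives, on a finite-dimensional parameter $p$. By the inverse
function theorem and the chain rule, the function
$\psi_p=(\varphi_p/|\det dT_p|)\circ T_p^{-1}$, extended by zero, depends
continuously on $p$ in $\cD(B_3)$. For a distribution $u$ on $B_3$ we write
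\[
\int_Bu(T_p(y))\,\varphi_p(y)\,dy:=\langle u,\psi_p\rangle .
\]
This is the ordinary integral when $u\in L^1_{loc}$, and it is always continuous
in $p$. If smooth functions $u_\nu$ tend to $u$ as distributions, the corresponding
integrals converge uniformly on compact sets of parameters. So linear identities
between such expressions need only be checked for smooth $u$.

\subsection{Averages over translates and over lines}

The first lemma of this subsection links the current to the curves, in both
directions.

\begin{lem}\label{key}
Let $u$ be a distribution on $B_3$, let $h\in\cH$, and let $0\le\varphi\in\cD(B)$.
The function
\[
g(z)=\int_Bu(\gamma_{x,h}(z))\,\varphi(x)\,dx
\]
and its distributional Laplacian are continuous on $\D$. Moreover:

{\rm a)} if $\ddb u$ is positive, then $g$ is subharmonic;

{\rm b)} if $h=\zeta v$, then $\Delta g(0)=2\langle Hu(v),\varphi\rangle$.
\end{lem}

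\begin{proof}
Put $T_z(x)=\gamma_{x,h}(z)$. We claim that, as distributions on $\D$,
\begin{equation}\label{laplace}
\Delta g(z)=2\sum_{j,k}\int_B(H_{jk}u)(T_z(x))\;
\partial_tT^j_z(x)\,\partial_tT^k_z(x)\,\varphi(x)\,dx .
\end{equation}
For smooth $u$, apply Lemma \ref{smooth} to $\gamma_{x,h}$, pair it with a test
function of $z$, and integrate against $\varphi(x)\,dx$. The general case follows
from Remark 2, which also shows that $g$ and the right-hand side are continuous.

The right-hand side equals $2\langle Hu(\xi_z),\psi_z\rangle$. Here
$\xi_z=(\partial_tT_z)\circ T_z^{-1}$ is a smooth vector field on $T_z(B)$, and
$\psi_z=(\varphi/|\det dT_z|)\circ T_z^{-1}\ge0$. This gives a). If $h=\zeta v$,
then $\xi_0=v$ and $\psi_0=\varphi$ by \eqref{jet}, which gives b).
\end{proof}

Next we average over the lines through a point. Fix $0\le\chi\in\cD(B)$ of
integral $1$, positive on $\overline{B_{1/2}}$. For $x\in B$ and $0<r<1$, put
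\begin{equation}\label{mean}
M_rf(x)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_B
f\big(\ell_{x,v}(re^{i\theta})\big)\,\chi(v)\,dv\,d\theta .
\end{equation}
Apply Remark 1 to $T(v)=(\ell_{x,v}(z)-x)/z$, where $|z|=r$; note that $T(0)=0$.
It shows that $M_rf(x)$ is the integral of $f$ against a probability measure
carried by $B(x,2r)$. The first inequality of \eqref{compare}, with
$\rho=\frac12$ and the function $y\mapsto w(x+zy)$, then gives
\begin{equation}\label{lower}
M_rw(x)\ge c\,\mu(w,x,r/4)\qquad\text{for }w\ge0,
\end{equation}
where $c>0$ depends only on $n$ and $\chi$.

\begin{lem}\label{leb}
Let $x\in B$ and $0<r_0<1$, and let $f$ be upper semicontinuous and bounded above
on $B(x,2r_0)$. Suppose that $-\infty<f(x)\le M_rf(x)$ for $0<r\le r_0$. Then $f$
is integrable on $B(x,r_0/4)$, and $x$ is a Lebesgue point of $f$.
\end{lem}

\begin{proof}
Let $m_r=\sup_{B(x,2r)}f$. By \eqref{lower},
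\[
c\,\mu(m_r-f,x,r/4)\le m_r-M_rf(x)\le m_r-f(x).
\]
Hence $\mu(|f-f(x)|,x,r/4)\le(1+c^{-1})(m_r-f(x))$. This bound is finite for
$r=r_0$, and it tends to $0$ with $r$ by upper semicontinuity.
\end{proof}

\section{The positive current of a plurisubharmonic function}

The integrability and positivity assertions below form the theorem of
\cite[\S3.2]{Pal}.

\begin{theo}\label{direct}
Let $X$ be connected and let $f\in\Psh(X,J)$. Then $f$ is precise. Either
$f\equiv-\infty$, or $f\in L^1_{loc}(X)$ and the current $\ddb f$ is positive.
\end{theo}

\begin{proof}
{\bf Lebesgue points and integrability.} In a chart, $f$ is bounded above on
$\overline{B_3}$. Integrating the mean value inequality for $f\circ\ell_{x,v}$
against $\chi(v)\,dv$ gives $f\le M_rf$ on $B$. By Lemma \ref{leb} with
$r_0=\frac12$, the function $f$ is precise, and it is integrable on $B(x,1/8)$
whenever $x\in B$ and $f(x)>-\infty$. So on $B_{1/16}$ it is either integrable or
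identically $-\infty$. The points near which $f$ is integrable and those near
which $f\equiv-\infty$ thus form two disjoint open sets covering $X$. One of them
is empty.

\smallskip\noindent{\bf Positivity.} Suppose that $f\in L^1_{loc}(X)$. Let $v\in B$
and $0\le\varphi\in\cD(B)$. By Fubini's theorem, the continuous function
\[
g(z)=\int_Bf(\ell_{x,v}(z))\,\varphi(x)\,dx
\]
inherits the mean value inequality from the functions $f\circ\ell_{x,v}$. Its
Laplacian is therefore nonnegative, and it is continuous by Lemma \ref{key}. Part
b) of that lemma gives $2\langle Hf(v),\varphi\rangle=\Delta g(0)\ge0$. By
homogeneity, $Hf(v)\ge0$ on $B$ for every constant field $v$, as required.
\end{proof}

\noindent{\bf Remark 3.} As in \cite{Pal}, integrability comes from averaging over
the discs through a point. For positivity, Pali builds foliations by
$J$-holomorphic discs in all directions, which supply fields with $[\xi,J\xi]=0$.
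He then reaches arbitrary fields through the Radon--Nikodym density of the
current. These steps are not needed here, because the $2n$-parameter family
$\ell_{x,v}$, $x\in B$, has the prescribed direction $v$ at every point of $B$ at
once.

\section{Potentials of positive $(1,1)$-currents}

The full converse of Theorem \ref{direct} is Conjecture 1 of \cite{Pal}, proved by
Harvey and Lawson in \cite[\S8]{HL}.

\begin{theo}\label{converse}
Let $u$ be a distribution on $X$ such that $\ddb u$ is positive. Then $u$ is
represented by exactly one function $f\in\Psh(X,J)\cap L^1_{loc}(X)$.
\end{theo}

We first treat the case where a good representative is already given. The general
case is reduced to it in Section \ref{reg}.

\begin{theo}\label{precise}
Let $f\in L^1_{loc}(X)$ be upper semicontinuous and precise. If $\ddb f$ is
positive, then $f\in\Psh(X,J)$.
\end{theo}

\begin{proof}
Let $\gamma$ be a $J$-holomorphic curve and $z_0$ a point of its domain. Take a
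chart centred at $\gamma(z_0)$. As $\rho\to0$, the disc
$z\mapsto\gamma(z_0+\rho z)$ tends to $0=G(0)$ in $E$. Since $G$ is open, for small
$\rho$ this disc is $G(h)$ with $\|h\|<1$, and $h\in\cH$ by Lemma
\ref{chart}~b) and c). Subharmonicity being local, we may assume that
$\gamma=\gamma_{0,h}$.

For $0<\varepsilon<\frac12$, put
$\chi_\varepsilon(x)=\varepsilon^{-2n}\chi(x/\varepsilon)$ and
\[
g_\varepsilon(z)=\int_Bf(\gamma_{x,h}(z))\,\chi_\varepsilon(x)\,dx .
\]
These functions are subharmonic by Lemma \ref{key}~a), and bounded above by
$\sup_{B_3}f<+\infty$. They converge to $f\circ\gamma$ at every point $z$. To see
this, let $y=\gamma(z)$. If $f(y)>-\infty$, the second inequality of
\eqref{compare} gives
\[
|g_\varepsilon(z)-f(y)|\le C\,\mu(|f-f(y)|,y,2\varepsilon)\longrightarrow0,
\]
with $C$ depending only on $n$ and $\chi$. If $f(y)=-\infty$, then
$g_\varepsilon(z)\le\sup_{B(y,2\varepsilon)}f\to-\infty$. By Fatou's lemma, the mean
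value inequality passes from $g_\varepsilon$ to the upper semicontinuous function
$f\circ\gamma$.
\end{proof}

This contains the partial converse proved in \cite[\S4]{Pal}.

\begin{coro}\label{pali}
Let $f\in L^1_{loc}(X)$ be upper semicontinuous, and continuous on
$X\smallsetminus f^{-1}(-\infty)$. If $\ddb f$ is positive, then $f\in\Psh(X,J)$.
\end{coro}

\begin{proof}
The set $f^{-1}(-\infty)$ has measure zero, so continuity on its complement makes
$f$ precise.
\end{proof}

\noindent{\bf Remark 4.} Averaging over neighbouring discs is also the last step of
Pali's proof of this corollary. His discs are the leaves of a foliation, so he
first removes the critical points of $\gamma$. He also reduces to continuous
functions through $\log(e^f+\varepsilon)$, using $W^{1,1}$ regularity and
Friedrichs' lemma. Translates are allowed to meet and to have critical points, and
they can be averaged directly across the poles of $f$.

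\section{Monotone regularization of potentials}\label{reg}

Let $u$ be a distribution and fix a chart. For $z\ne0$, the map
$v\mapsto\ell_{x,v}(z)$ is a diffeomorphism onto an open subset of $B_3$. By
Remark 2, formula \eqref{mean} therefore defines a \emph{continuous} function
$M_ru$ on $B$.

\begin{lem}\label{monotone}
Suppose that $\ddb u$ is positive. As $r$ decreases to $0$, the functions $M_ru$
decrease on $B$ to an upper semicontinuous function $f\in L^1_{loc}(B)$. This
function represents $u$ on $B$ and is precise.
\end{lem}

\begin{proof}
Let $0\le\varphi\in\cD(B)$, and put
$g_v(z)=\int_Bu(\ell_{x,v}(z))\,\varphi(x)\,dx$. This function is continuous in
$(v,z)$ by Remark 2, and subharmonic in $z$ by Lemma \ref{key}~a). It satisfies
$g_v(0)=\langle u,\varphi\rangle$. We have
\[
\int_BM_ru(x)\,\varphi(x)\,dx=\int_B\Big(\frac1{2\pi}\int_0^{2\pi}
g_v(re^{i\theta})\,d\theta\Big)\chi(v)\,dv ,
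\]
by Fubini's theorem when $u$ is smooth, and by Remark 2 in general. The right-hand
side decreases to $\langle u,\varphi\rangle$ as $r$ decreases to $0$.

Since $\varphi\geq0$ is arbitrary, the continuous functions $M_ru$ decrease
pointwise, and their limit $f$ is upper semicontinuous. Monotone convergence gives
$\int f\varphi=\langle u,\varphi\rangle>-\infty$. Hence $f$ is locally integrable
and represents $u$ on $B$.

Finally, whenever $\overline{B(x,2r)}\subset B$, we have
$f(x)\le M_ru(x)=M_rf(x)$. So $f$ is precise by Lemma \ref{leb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Lemma \ref{monotone} gives a precise representative of $u$ near each point. On
overlaps these representatives agree almost everywhere, hence everywhere. They
define a precise function $f\in L^1_{loc}(X)$, which is plurisubharmonic by Theorem
\ref{precise}. Any other plurisubharmonic representative is precise by Theorem
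\ref{direct}, applied on each component, and so equals $f$.
\end{proof}

\noindent{\bf Remark 5.} When $J\equiv i$, the operator $M_r$ is convolution with a
smooth kernel, and the argument above is the classical one
\cite[Chapter I]{Dem}. For general $J$, Pali \cite[\S5]{Pal} proposed to
regularize along the geodesics of a Chern connection, after Demailly, and to
estimate the loss of positivity of $\ddb u_\varepsilon$. Harvey and Lawson
\cite{HL,HL2} instead obtain the representative from the potential theory of
linear elliptic operators, and pass to curves by a restriction theorem for
viscosity subsolutions. We make no claim on the sign of $\ddb M_ru$, and need none.
The operators $M_r$ serve only to choose the representative, and its
subharmonicity along a given curve comes from the translates of that curve.

\end{document}
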